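\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\Sym{\operatorname{Sym}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\bk{\bar\kappa}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\Q{\mathcal Q}
\def\PP{\mathbb P}
\numberwithin{equation}{section}

\begin{document}
\title[Integral bounds on the holomorphic sectional curvature]
{Vanishing and volume comparison theorems under an integral bound on the
holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold, let $\kappa(x)$ be the minimum of the
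holomorphic sectional curvature at $x$. We prove that the manifold is
projective and rationally connected if the integral of $\kappa$ is positive.
This answers a question of Fan, Wang, Yang and Yau. If the mean value of
$\kappa$ is at least $2$, we prove that the volume is at most that of the
Fubini--Study metric of curvature $2$, and we determine the equality case.
Neither result needs a pointwise bound. Both come from a sharp inequality for
the Harder--Narasimhan slopes of the tangent bundle. Examples show that the
companion question on negative curvature has a negative answer.
\end{abstract}
\maketitle

\section{Introduction}

Much is now known about compact K\"ahler manifolds whose holomorphic sectional
curvature $H$ is positive. Tsukamoto \cite{Tsu} showed that they are simply
connected. Yau \cite{YauP} conjectured that they are projective and rationally
connected. This was proved by Heier and Wong \cite{HW} for projective
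manifolds and by Yang \cite{Yang} in general. Zhang and Zhang \cite{ZZ}
weakened the hypothesis to quasi-positivity, and the structure of manifolds
with $H\ge0$ is described in \cite{ZZ,Mat}. Ni and Zheng \cite{NZ,NZ2} obtained
projectivity from the positivity of the orthogonal Ricci curvature, or of the
scalar curvature of complex two-planes. On the quantitative side, K.~Zhang
\cite{KZ}, extending work of Fujita \cite{Fuj}, proved that the Fubini--Study
metric has the largest volume under a positive Ricci lower bound. Recently
Datar and Seshadri \cite{DS} proved the same under a positive lower bound on
$H$.

All these results start from a pointwise bound. For the Ricci curvature one can
ask for less. Its Bochner formula involves the Laplacian and can be integrated,
and it is enough for rational connectedness that the smallest Ricci eigenvalue
have positive integral \cite[Corollary 5.9]{FWYY}. For $H$ the Bochner formula
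is used only in certain directions, which vary from point to point, and it is
not clear that an integral hypothesis should have any effect. The purpose of
this paper is to show that it gives the same conclusions as the pointwise one,
including the sharp volume bound.

We first fix the notation. Let $(M^n,\omega)$ be a compact connected K\"ahler
manifold of complex dimension $n$, with holomorphic tangent bundle $T$ and
cotangent bundle $\Omega$. For a unit vector $Z\in T_x$ let
$H(Z)=R(Z,\overline Z,Z,\overline Z)$. The Fubini--Study metric
$\omega_{FS}=\ddb\log(1+|z|^2)$ on $\PP^n$ has $H\equiv2$,
$\Ric=(n+1)\omega_{FS}$ and $\int\omega_{FS}^n=(2\pi)^n$. Let
$dm=\omega^n/\int_M\omega^n$ be the normalized volume measure, and put
$$
\kappa(x)=\min_{Z\in T_x,\,|Z|=1}H(Z),\qquad
\kappa^+(x)=\max_{Z\in T_x,\,|Z|=1}H(Z),\qquad
\bk=\int_M\kappa\,dm .
$$
In this notation the question of Fan, Wang, Yang and Yau reads as follows.

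\begin{problem}[{\cite[Problem 5.10]{FWYY}}]\label{prob}
(1) If $\bk>0$, is $M$ projective and rationally connected?

(2) If $\int_M\kappa^+dm$ is negative (resp.\ nonpositive), is the canonical
bundle $K_M$ ample (resp.\ nef)?
\end{problem}

Our first result answers (1) and also treats the borderline case.

\begin{theorem}\label{thm-van}
Let $(M^n,\omega)$ be a compact K\"ahler manifold.

(i) If $\bk>0$, then $M$ is projective and rationally connected. In particular
it is simply connected, and $h^{p,0}=0$ for $1\le p\le n$.

(ii) If $n\ge2$ and $\bk=0$, then either $M$ is projective and rationally
connected, or $\kappa\equiv0$.
\end{theorem}

Part (i) contains the positive and the quasi-positive cases quoted above. In
the second alternative of (ii) we have $H\ge0$, so the structure theorem of
\cite{ZZ,Mat} applies. The next result is the volume comparison.

\begin{theorem}\label{thm-vol}
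Let $(M^n,\omega)$ be a compact K\"ahler manifold with $\bk\ge2$. Then
$$
\int_M\omega^n\le\int_{\PP^n}\omega_{FS}^n=(2\pi)^n .
$$
For $n\ge2$, equality holds if and only if $(M,\omega)$ is holomorphically
isometric to $(\PP^n,\omega_{FS})$.
\end{theorem}

Under the pointwise assumption $\kappa\ge2$ this is the theorem of Datar and
Seshadri \cite{DS}. For $n=1$ the rigidity statements in both theorems fail, by
the Gauss--Bonnet formula.

Both theorems are deduced from a statement about slopes. For a torsion-free
coherent sheaf $\F$ on $M$ put
$$
\deg\F=2\pi n\,\frac{c_1(\F)\cdot[\omega]^{n-1}}{[\omega]^n}.
$$
The slope of $\F$ is its degree divided by its rank. Let
$\mu_1\le\dots\le\mu_n$ be the slopes of the semistable quotients in the
Harder--Narasimhan filtration of $T$, each repeated as often as its rank. Their
sum is $\deg T=\int S\,dm$, where $S=\sum R_{i\bar ij\bar j}$ is the scalar
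curvature. For $(\PP^n,\omega_{FS})$ they all equal $n+1$.

\begin{theorem}\label{thm-slope}
Let $(M^n,\omega)$ be a compact K\"ahler manifold.

(i) Every torsion-free quotient $\Q$ of $T$ of rank $r$ satisfies
$\deg\Q\ge\frac{r(r+1)}2\,\bk$.

(ii) If $\bk>0$, then $\mu_1\ge\bk$ and
\begin{equation}\label{eq-slope}
\sum_{i=1}^n\frac{\bk}{2\mu_i-\bk}\le1,\qquad
\mu_1\cdots\mu_n\ge\Big(\frac{n+1}2\,\bk\Big)^n .
\end{equation}
\end{theorem}

Both inequalities in \eqref{eq-slope} are equalities for $\omega_{FS}$.

\begin{remark}
Li, Zhang and Zhang \cite{LZZ} showed that $H>0$ makes the slopes of $T$
positive with respect to some auxiliary Hermitian metric on $M$. In
Theorem \ref{thm-slope} the slopes are taken in the given K\"ahler class. To our
knowledge this is new even when $H>0$ everywhere.
\end{remark}

The proof builds on the method of Ni and Zheng \cite[Section 4]{NZ}. There a
holomorphic form singles out a subspace $V\subset T_x$ at a maximum point of
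its norm. The Bochner formula gives a sign for the scalar curvature of $V$, and
Berger's average over the unit sphere of $V$ compares this with the curvature
hypothesis. We use the same mechanism at almost every point at once, with the
subspaces supplied by a filtration of $T$. The Chern--Weil formula then
produces, besides the scalar curvature of $V$, the bisectional curvatures
between $V$ and $V^\perp$, on which $H$ gives no control. These terms add up to
the quadratic bisectional curvature of the projection onto $V$. By the
Bishop--Goldberg formula \cite{BG}, their integral is compensated by the second
fundamental form term that is already present. For a single subspace this step
is closely related to Walczak's integral formula \cite{Wal}. To reach the sharp
constant we weight the whole filtration, using an endomorphism $\eta$ in the
average and its square in the Chern--Weil formula. The passage from slopes to
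volume adapts the jet counting argument of \cite{DS}.

The integral hypothesis is much more flexible than the pointwise one.

\begin{proposition}\label{prop-blow}
Let $\widetilde M$ be the blow-up of a compact K\"ahler manifold $(M,\omega)$
along a complex submanifold of codimension at least two. There are K\"ahler
metrics $\omega_\epsilon$ on $\widetilde M$ whose volume, and whose integrals of
$\kappa$ and of $\kappa^+$, converge to those of $\omega$ as $\epsilon\to0$.
\end{proposition}

Thus Theorem \ref{thm-van} applies to every manifold obtained from $\PP^n$ by
successive blow-ups along submanifolds. The proposition also settles the rest
of Problem \ref{prob}. It shows that the theorem of Wu--Yau and Tosatti--Yang
\cite{WY,TY}, that $H<0$ implies the ampleness of $K_M$, has no such integral
version.

\begin{corollary}\label{cor-neg}
For every $n\ge2$ there is a projective K\"ahler manifold $M^n$ with
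$\int_M\kappa^+dm<0$ such that $K_M$ is not nef.
\end{corollary}

Theorems \ref{thm-slope}, \ref{thm-van} and \ref{thm-vol} are proved in
Sections 2, 3 and 4. Section 5 treats other curvature conditions, and Section 6
contains the examples.

\section{Proof of the slope inequality}

All components are taken in a local unitary frame $\{e_i\}$. Let $\eta$ be a
Hermitian endomorphism of $T$, with components $\eta_{i\bar j}$. Define
$$
B(\eta)=\sum R_{i\bar jk\bar l}\,\eta_{j\bar i}\,\eta_{l\bar k},\qquad
QB(\eta)=\tr(\Ric\circ\,\eta^2)-B(\eta),\qquad
|\nabla''\eta|^2=\sum|\nabla_{\bar k}\eta_{i\bar j}|^2 .
$$
If $\eta$ is diagonal with eigenvalues $y_i$, then
$$
B(\eta)=\sum_{i,j}y_iy_jR_{i\bar ij\bar j},\qquad
QB(\eta)=\sum_{i<j}(y_i-y_j)^2R_{i\bar ij\bar j}.
$$
So $QB$ is the quadratic bisectional curvature, up to a constant factor. We
begin with a weighted form of Berger's averaging formula.

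\begin{lemma}\label{lem-berger}
If $\eta\ge0$, then
$$
B(\eta)\ge\frac\kappa2\big((\tr\eta)^2+\tr\eta^2\big).
$$
Equality holds at a point if and only if $H(Z)=\kappa$ for every unit vector
$Z$ in the image of $\eta$.
\end{lemma}

\begin{proof}
Diagonalize $\eta$ and let $Z=\sum\sqrt{y_i}\,\xi_ie_i$, where the $\xi_i$ are
independent standard complex Gaussian variables. We have
$\mathbb E(\xi_i\bar\xi_j\xi_k\bar\xi_l)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$,
and $R_{i\bar kk\bar i}=R_{i\bar ik\bar k}$ by the K\"ahler symmetries. Hence
\begin{equation}\label{eq-gauss}
\mathbb E\,R(Z,\overline Z,Z,\overline Z)=2B(\eta),\qquad
\mathbb E\,|Z|^4=(\tr\eta)^2+\tr\eta^2 .
\end{equation}
Now take the expectation of the nonnegative function
$R(Z,\overline Z,Z,\overline Z)-\kappa|Z|^4$. The support of the law of $Z$ is
the image of $\eta$, which gives the equality case.
\end{proof}

The next lemma is the Bochner formula for $(1,1)$-forms, as used in \cite{BG}.
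We need it for forms that are neither harmonic nor smooth.

\begin{lemma}\label{lem-bg}
Every Hermitian endomorphism $\eta$ of class $W^{1,2}$ satisfies
$$
\int_M\big(|\nabla''\eta|^2+QB(\eta)\big)\,dm\ge0 .
$$
\end{lemma}

\begin{proof}
The left side is continuous on $W^{1,2}$, so we may assume that $\eta$ is
smooth. Since $\eta$ is Hermitian,
$$
\frac12\sum|\nabla_{\bar k}\eta_{i\bar j}-\nabla_{\bar j}\eta_{i\bar k}|^2
=|\nabla''\eta|^2-\sum\nabla_{\bar k}\eta_{i\bar j}\,\nabla_j\eta_{k\bar i}.
$$
The Ricci identity gives
$$
\sum_j[\nabla_j,\nabla_{\bar k}]\eta_{i\bar j}
=\sum_lR_{l\bar k}\eta_{i\bar l}-\sum_{j,l}R_{j\bar ki\bar l}\eta_{l\bar j},
$$
and the contraction of the right side with $\eta_{k\bar i}$ is $QB(\eta)$. Two
integrations by parts therefore yield
$$
\int\sum\nabla_{\bar k}\eta_{i\bar j}\,\nabla_j\eta_{k\bar i}\,dm
=\int\Big(\sum_i\Big|\sum_j\nabla_j\eta_{i\bar j}\Big|^2-QB(\eta)\Big)dm .
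$$
So the integral in the lemma equals
$$
\int\Big(\frac12\sum|\nabla_{\bar k}\eta_{i\bar j}-\nabla_{\bar j}\eta_{i\bar k}|^2
+\sum_i\Big|\sum_j\nabla_j\eta_{i\bar j}\Big|^2\Big)dm\ge0 .\qedhere
$$
\end{proof}

We recall the Chern--Weil formula for subsheaves (see \cite[Lemma 3.2]{Sim} or
\cite[Chapter V]{Ko}). Let $\F\subset T$ be a coherent subsheaf with
torsion-free quotient. It is a subbundle outside an analytic set of codimension
at least two. Let $\Pi$ be the orthogonal projection onto $\F^\perp$, defined
outside this set. Then
\begin{equation}\label{eq-cw}
\deg(T/\F)=\int_M\big(\tr(\Ric\circ\,\Pi)+|\nabla''\Pi|^2\big)\,dm .
\end{equation}
In particular $\nabla''\Pi$ is square integrable. As $\Pi$ is Hermitian, so is
$\nabla\Pi$. Since $\Pi$ is bounded and the singular set has real codimension
at least four, $\Pi$ belongs to $W^{1,2}(M)$.

Now consider a filtration by coherent subsheaves
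$$
T=\F_0\supset\F_1\supset\dots\supset\F_l=0
$$
with torsion-free quotients $\Q_a=\F_{a-1}/\F_a$. Outside an analytic set
$\Sigma$ of codimension at least two, all $\F_a$ are subbundles. There $T$ is
the orthogonal sum of the bundles $V_a=\F_{a-1}\cap\F_a^\perp$. Let $\pi_a$ be
the orthogonal projection onto $V_a$.

\begin{proposition}\label{prop-key}
Let $y_1\ge\dots\ge y_l\ge0$ be constants, and let $\eta=\sum y_a\pi_a$. Then
\begin{equation}\label{eq-key}
\sum_{a=1}^ly_a^2\deg\Q_a\ \ge\ \int_MB(\eta)\,dm
+\int_M\big(|\nabla''\eta|^2+QB(\eta)\big)\,dm\ \ge\ \int_MB(\eta)\,dm .
\end{equation}
\end{proposition}

\begin{proof}
The projection onto $\F_a^\perp$ is $\Pi_a=\pi_1+\dots+\pi_a$. With
$y_{l+1}=0$ we have
$$
\eta=\sum_a(y_a-y_{a+1})\Pi_a,\qquad \eta^2=\sum_a(y_a^2-y_{a+1}^2)\Pi_a .
$$
Thus $\eta\in W^{1,2}$, and the second inequality in \eqref{eq-key} is
Lemma \ref{lem-bg}. Summation by parts and \eqref{eq-cw} give
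\begin{equation}\label{eq-sum}
\sum_ay_a^2\deg\Q_a=\int\Big(\tr(\Ric\circ\,\eta^2)
+\sum_a(y_a^2-y_{a+1}^2)|\nabla''\Pi_a|^2\Big)dm .
\end{equation}

We work on $M\setminus\Sigma$. For $b\ne c$ and a section $s$ of $V_c$, the
expression $\pi_b\nabla''s$ is tensorial in $s$. It defines a $(0,1)$-form
$\beta_{bc}$ with values in $\operatorname{Hom}(V_c,V_b)$. The subbundle
$\F_{c-1}=V_c\oplus\dots\oplus V_l$ is holomorphic, so $\beta_{bc}=0$ for
$b<c$. It follows that
$$
(\nabla''\eta)s=y_c\nabla''s-\eta\nabla''s=\sum_{b>c}(y_c-y_b)\beta_{bc}s .
$$
The same computation applies to each $\Pi_a$. Hence
$$
|\nabla''\eta|^2=\sum_{c<b}(y_c-y_b)^2|\beta_{bc}|^2,\qquad
|\nabla''\Pi_a|^2=\sum_{c\le a<b}|\beta_{bc}|^2 .
$$
For $y_c\ge y_b\ge0$ we have $y_c^2-y_b^2\ge(y_c-y_b)^2$. Therefore
$$
\sum_a(y_a^2-y_{a+1}^2)|\nabla''\Pi_a|^2
=\sum_{c<b}(y_c^2-y_b^2)|\beta_{bc}|^2\ge|\nabla''\eta|^2 .
$$
Insert this in \eqref{eq-sum} and use
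$\tr(\Ric\circ\,\eta^2)=B(\eta)+QB(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-slope}]
Write $\Q=T/\F$. Apply Proposition \ref{prop-key} to $T\supset\F\supset0$ with
weights $1$ and $0$. Then $\eta$ is a projection of rank $r$, and
Lemma \ref{lem-berger} gives (i).

For (ii) use the Harder--Narasimhan filtration, indexed so that the slopes of
the $\Q_a$ increase with $a$. If $\Q_1$ has rank $r$, then (i) gives
$\mu_1\ge(r+1)\bk/2\ge\bk$. So the numbers
$$
t_i=\frac{\bk}{2\mu_i-\bk},\qquad 1\le i\le n,
$$
are positive and nonincreasing in $i$. Give $\Q_a$ the weight
$\bk/(2\nu_a-\bk)$, where $\nu_a$ is its slope. The eigenvalues of $\eta$ are
then $t_1,\dots,t_n$. By Proposition \ref{prop-key} and Lemma \ref{lem-berger},
$$
\sum t_i^2\mu_i\ge\frac{\bk}2\Big(\Big(\sum t_i\Big)^2+\sum t_i^2\Big).
$$
Since $2\mu_i/\bk=1+1/t_i$, this says that $\sum t_i\ge(\sum t_i)^2$. Hence
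$\sum t_i\le1$, which is the first inequality in \eqref{eq-slope}.

For any positive numbers with $\sum t_j\le1$, the arithmetic-geometric mean
inequality gives
$1+t_i\ge t_i+\sum_jt_j\ge(n+1)(t_i\prod_jt_j)^{1/(n+1)}$. Multiplying over
$i$, we obtain
\begin{equation}\label{eq-amgm}
\prod_{i=1}^n\Big(1+\frac1{t_i}\Big)\ge(n+1)^n,
\end{equation}
with equality only if all $t_i=1/n$. This is the second inequality in
\eqref{eq-slope}.
\end{proof}

\section{Proof of the vanishing theorem}

We first record the algebraic consequence of positive slopes. The argument is
standard.

\begin{lemma}\label{lem-rc}
If $\mu_1>0$, then $h^{2,0}=0$, and $M$ is projective and rationally connected.
\end{lemma}

\begin{proof}
Every nonzero torsion-free quotient of $T$ has positive degree. If
$\G\subset\Omega$ is a nonzero subsheaf, the image of $T\to\G^*$ is such a
quotient. It has the same rank as $\G^*$, so its degree is at most $-\deg\G$.
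Thus $\deg\G<0$.

A nonzero holomorphic two-form would define a nonzero map $T\to\Omega$, whose
image would have both positive and negative degree. So $h^{2,0}=0$, and $M$ is
projective by Kodaira's embedding theorem.

Let $f:M\dashrightarrow Y$ be the maximal rationally connected fibration
\cite{Cam,KMM}, with $Y$ smooth and projective. Suppose that $p=\dim Y>0$. Then
$Y$ is not uniruled \cite{GHS}, so $K_Y$ is pseudoeffective \cite{BDPP}. Let
$\G\subset\Omega$ be the saturated subsheaf that agrees generically with
$f^*\Omega_Y$. Choose a resolution $\tau:M'\to M$ on which $f$ becomes a
morphism $f'$. Pulling back $p$-forms shows that $c_1(\G)$ is the sum of
$\tau_*f'^*c_1(K_Y)$ and the class of an effective divisor. Hence $c_1(\G)$ is
pseudoeffective and $\deg\G\ge0$, a contradiction. So $Y$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-van}]
Part (i) follows from Theorem \ref{thm-slope} and Lemma \ref{lem-rc}.
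Rationally connected projective manifolds are simply connected and carry no
nonzero holomorphic forms of positive degree \cite{Cam,KMM}.

For (ii), suppose that $\bk=0$ and that $M$ is not a rationally connected
projective manifold. By Lemma \ref{lem-rc} we have $\mu_1\le0$. So $T$ has a
torsion-free quotient $T/\F$ of rank $r\ge1$ and nonpositive degree. Let $\eta$
be the projection onto $V=\F^\perp$, defined on $M\setminus\Sigma$. By
\eqref{eq-key} and Lemma \ref{lem-berger},
$$
0\ge\int\Big(B(\eta)-\frac{r(r+1)}2\kappa\Big)dm
+\int\big(|\nabla''\eta|^2+QB(\eta)\big)dm .
$$
Both integrals are nonnegative, so both vanish. By the equality case of
Lemma \ref{lem-berger}, $H=\kappa$ on the unit vectors of $V$.

If $r=n$, then $H$ is pointwise constant. Since $n\ge2$, Schur's lemma shows
that $\kappa$ is constant, and so $\kappa\equiv0$.

If $r<n$, we use the second derivative test of \cite[Section 2]{NZ}. Let
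$Z\in V$ and $W\in V^\perp$ be unit vectors, and put
$X=Z+se^{\sqrt{-1}\varphi}W$. The average over $\varphi$ of the nonnegative
quantity $R(X,\overline X,X,\overline X)-\kappa|X|^4$ is
$$
s^2\big(4R(Z,\overline Z,W,\overline W)-2\kappa\big)+O(s^4).
$$
Hence $R(Z,\overline Z,W,\overline W)\ge\kappa/2$. In a frame adapted to $V$
this gives
$$
QB(\eta)=\sum_{i\le r<j}R_{i\bar ij\bar j}\ge\frac{r(n-r)}2\,\kappa .
$$
Now $\int(|\nabla''\eta|^2+QB(\eta))\,dm=0$ and $\bk=0$. It follows that on
$M\setminus\Sigma$ the projection $\eta$ is parallel and
$QB(\eta)=r(n-r)\kappa/2$. Since $\eta$ is parallel, the curvature preserves
$V$, so $R_{i\bar ij\bar j}=R_{j\bar ii\bar j}=0$ for $i\le r<j$. Thus
$\kappa=0$ on $M\setminus\Sigma$, and by continuity on $M$.
\end{proof}

\section{Proof of the volume comparison}

The following proposition involves no curvature. The count of jets in its proof
follows \cite{DS}. The difference is that each direction is weighted by its own
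Harder--Narasimhan slope.

\begin{proposition}\label{prop-jet}
Suppose that $[\omega]=2\pi t\,c_1(L)$, where $L$ is an ample line bundle and
$t>0$. If $\mu_1>0$, then
$$
\mu_1\cdots\mu_n\int_M\omega^n\le\big(2\pi(n+1)\big)^n .
$$
\end{proposition}

\begin{proof}
Note that $\deg L=n/t$. Let $\Q_a$ be the quotients of the Harder--Narasimhan
filtration of $T$. We use two standard facts in characteristic zero
\cite[Chapters 3 and 7]{HL}. The first is the Mehta--Ramanathan theorem. It
provides a smooth curve $C$, a general complete intersection of members of high
multiples of $L$, which avoids $\Sigma$ and on which every $\Q_a$ is
semistable. For $n=1$ we take $C=M$. The second is that tensor products and
symmetric powers of semistable bundles on $C$ are semistable.

We multiply degrees on $C$ by the positive constant that makes them agree with
$\deg$ for sheaves restricted from $M$. The bundle
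$(\Sym^j\Omega\otimes L^k)|_C$ then has a filtration with semistable quotients.
Their slopes, counted with their ranks, are the numbers
\begin{equation}\label{eq-list}
\frac{kn}t-\alpha\cdot\mu,\qquad \alpha\in\mathbb Z_{\ge0}^n,\quad|\alpha|=j,
\end{equation}
where $\alpha\cdot\mu=\sum\alpha_i\mu_i$. Intersecting with this filtration, we
see that the degree of a subsheaf of rank $r$ is at most the sum of the $r$
largest numbers in \eqref{eq-list}.

Let $W=H^0(M,L^k)$ with $k$ large, and let $N=\dim W$. Let $J^j(L^k)$ be the
bundle of $j$-jets of sections of $L^k$ on $M$. Denote by $\K_j$ the kernel of
the evaluation map
$$
W\otimes\mathcal O_C\longrightarrow J^j(L^k)|_C,
$$
and put $\K_{-1}=W\otimes\mathcal O_C$. At a fixed point of $C$ this map is
injective for large $j$, so $\K_j=0$ for large $j$. The kernel of
$J^j(L^k)\to J^{j-1}(L^k)$ is $\Sym^j\Omega\otimes L^k$. Hence $\K_{j-1}/\K_j$
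embeds in $(\Sym^j\Omega\otimes L^k)|_C$. The ranks of these quotients add up
to $N$, and their degrees add up to $0$. We conclude that there is a set
$A\subset\mathbb Z_{\ge0}^n$ of $N$ distinct multi-indices with
\begin{equation}\label{eq-count}
\sum_{\alpha\in A}\alpha\cdot\mu\le\frac{kn}t\,N .
\end{equation}

Let $U$ be the union of the cubes $\alpha+[0,1)^n$ with $\alpha\in A$. It has
measure $N$. Among subsets of $\mathbb R_{\ge0}^n$ of measure $N$, the integral
of $x\cdot\mu$ is smallest on the simplex $\{x\cdot\mu\le\lambda\}$, where
$\lambda^n=n!\,N\mu_1\cdots\mu_n$. There it equals $\frac n{n+1}\lambda N$.
Hence
$$
\frac n{n+1}\lambda N\le\int_Ux\cdot\mu\,dx
=\sum_{\alpha\in A}\alpha\cdot\mu+\frac N2\sum_i\mu_i .
$$
Together with \eqref{eq-count} this gives
$$
\frac n{n+1}\big(n!\,N\mu_1\cdots\mu_n\big)^{1/n}\le\frac{kn}t+\frac12\sum_i\mu_i .
$$
Divide by $k$ and let $k\to\infty$. Since $n!\,N/k^n\to c_1(L)^n$, we obtain
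$t^nc_1(L)^n\mu_1\cdots\mu_n\le(n+1)^n$. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-vol}]
By Theorem \ref{thm-van} we have $h^{2,0}=0$. So there are K\"ahler forms
$\omega_j$ converging smoothly to $\omega$ with
$[\omega_j]\in2\pi H^2(M,\mathbb Q)$. Let $\bk_j$ and $\mu_i^{(j)}$ be the
corresponding quantities. Then $\bk_j\to\bk$. For large $j$,
Theorem \ref{thm-slope} and Proposition \ref{prop-jet} give
\begin{equation}\label{eq-chain}
\Big(\frac{n+1}2\,\bk_j\Big)^n\le\prod_i\mu_i^{(j)}
\le\frac{(2\pi(n+1))^n}{\int\omega_j^n}.
\end{equation}
In the limit, $\int\omega^n\le(4\pi/\bk)^n\le(2\pi)^n$.

Suppose that $n\ge2$ and $\int\omega^n=(2\pi)^n$. Then $\bk=2$, and both ends of
\eqref{eq-chain} tend to $(n+1)^n$. The positive numbers
$t_i^{(j)}=\bk_j/(2\mu_i^{(j)}-\bk_j)$ satisfy
$$
\sum_it_i^{(j)}\le1,\qquad\prod_i\big(1+1/t_i^{(j)}\big)\to(n+1)^n .
$$
Every limit point of these $n$-tuples has positive entries and gives equality
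in \eqref{eq-amgm}. Hence $t_i^{(j)}\to1/n$ and $\mu_i^{(j)}\to n+1$. The sum of
the slopes is the mean scalar curvature, so
$$
\int S\,dm=n(n+1)=\frac{n(n+1)}2\int\kappa\,dm .
$$
Lemma \ref{lem-berger} with $\eta=\mathrm{id}$ now shows that $H$ is pointwise
constant. By Schur's lemma $H\equiv2$. As $M$ is simply connected,
$(M,\omega)$ is holomorphically isometric to $(\PP^n,\omega_{FS})$. The
converse is clear.
\end{proof}

\section{Extensions}

Proposition \ref{prop-key} makes no assumption on the curvature, so it applies
to other conditions as well. For a subspace $V\subset T_x$ let $S(V)=B(\Pi_V)$
be its scalar curvature, where $\Pi_V$ is the orthogonal projection onto $V$.
Let $\sigma_k(x)$ be the minimum of $S(V)$ over the subspaces of dimension $k$.
Thus $\sigma_1=\kappa$ and $\sigma_n=S$. Ni and Zheng \cite{NZ2} proved that $M$
is projective if $\sigma_2>0$ everywhere. An integral hypothesis is again
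enough.

\begin{theorem}
Let $(M^n,\omega)$ be a compact K\"ahler manifold.

(i) If $n\ge2$ and $\int\sigma_2\,dm>0$, then $h^{2,0}=0$ and $M$ is projective.

(ii) If $M$ is projective and $\int\sigma_k\,dm>0$, then the base of its maximal
rationally connected fibration has dimension less than $k$.
\end{theorem}

\begin{proof}
By \eqref{eq-gauss}, the mean of $H$ over the unit sphere of a subspace $V$ of
dimension $r$ is $2S(V)/(r(r+1))$. If $r\ge k$, averaging over the
$k$-dimensional subspaces of $V$ gives
$S(V)\ge\frac{r(r+1)}{k(k+1)}\sigma_k$. So if $\int\sigma_k\,dm>0$,
Proposition \ref{prop-key} shows that every torsion-free quotient of $T$ of
rank at least $k$ has positive degree. As in the proof of Lemma \ref{lem-rc},
every subsheaf of $\Omega$ of rank at least $k$ then has negative degree. The
last paragraph of that proof gives (ii).

For (i), a nonzero holomorphic two-form defines a skew map $T\to\Omega$. Its
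image has rank at least two, so it would have both positive and negative
degree.
\end{proof}

\begin{remark}
Let $\rho(x)$ be the smallest eigenvalue of the Ricci tensor at $x$. Formula
\eqref{eq-cw} alone gives $\mu_1\ge\int\rho\,dm$. By Lemma \ref{lem-rc},
Proposition \ref{prop-jet} and the approximation used in Section 4, the volume
bound $\int\omega^n\le(2\pi)^n$ of \cite{KZ} therefore holds as soon as
$\int\rho\,dm\ge n+1$.
\end{remark}

\section{Examples}

We use the usual K\"ahler metrics on a blow-up. Finer constructions, which
control the scalar curvature pointwise, can be found in \cite{MY}. Here a
scale-invariant curvature bound is enough.

\begin{proof}[Proof of Proposition \ref{prop-blow}]
Let $P$ be the centre, of codimension $k\ge2$, and let
$\pi:\widetilde M\to M$ be the blow-up. Cover $P$ by finitely many charts with
coordinates $(z,w)\in\mathbb C^k\times\mathbb C^{n-k}$ in which $P=\{z=0\}$.
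Patch the functions $|z|^2$, and the constant $1$ away from $P$, by a partition
of unity. This gives a smooth function $r^2$ that vanishes exactly on $P$. Near
a point of $P$ it has the form
$$
r^2=\sum h_{a\bar b}(z,w)\,z^a\bar z^b
$$
with $h$ smooth and positive definite. Hence $\theta=\ddb\log r^2$ extends from
$M\setminus P$ to a smooth closed form on $\widetilde M$. Put
$$
\omega_\epsilon=\pi^*\omega+\epsilon^2\theta,\qquad s=(r^2+\epsilon^2)^{1/2}.
$$
These forms converge smoothly to $\omega$ on compact subsets of
$M\setminus P$. We claim that, for small $\epsilon$,
\begin{equation}\label{eq-rm}
\omega_\epsilon>0\qquad\text{and}\qquad|Rm(\omega_\epsilon)|\le Cs^{-2},
\end{equation}
with $C$ independent of $\epsilon$.

Otherwise there are $\epsilon_j\to0$ and $x_j\in\widetilde M$ such that, at
$x_j$, either $\omega_{\epsilon_j}$ is not positive or $s^2|Rm|\ge j$.
Necessarily $s_j=s(x_j)\to0$. After passing to a subsequence, $\pi(x_j)$
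converges to a point of $P$, and $\epsilon_j/s_j\to\tau\in[0,1]$. Rescale a
chart by
$$
(z,w)=\big(s_j\zeta,\ w(x_j)+s_j\xi\big).
$$
On compact subsets of $\mathrm{Bl}_0\mathbb C^k\times\mathbb C^{n-k}$, the forms
$s_j^{-2}\omega_{\epsilon_j}$ converge smoothly to $\omega_0+\tau^2\theta_0$.
Here $\omega_0$ is the pull-back of a constant K\"ahler form on $\mathbb C^n$,
and $\theta_0=\ddb\log h_0(\zeta,\bar\zeta)$ is the pull-back of a
Fubini--Study form on $\PP^{k-1}$, with $h_0$ the value of $h$ at the limit
point. A subsequence of the rescaled points $x_j$ converges to a point where
$h_0(\zeta,\bar\zeta)+\tau^2=1$. The limit form is positive there: it is
positive everywhere if $\tau>0$, and $\zeta\ne0$ if $\tau=0$. This contradicts
the choice of $x_j$ and proves \eqref{eq-rm}.

In each chart $\omega_\epsilon$ is bounded above by a fixed multiple of
$\ddb(|w|^2+|z|^2+\epsilon^2\log|z|^2)$. Moreover
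$$
\int_{0<|z|\le\varrho}\big(\ddb(|z|^2+\epsilon^2\log|z|^2)\big)^k
=(2\pi)^k\big((\varrho^2+\epsilon^2)^k-\epsilon^{2k}\big).
$$
So the $\omega_\epsilon$-volume of $\{r\le\varrho\}$ is at most $C\varrho^{2k}$
for small $\varrho\ge\epsilon$. Summing \eqref{eq-rm} over dyadic values of
$\varrho$, we find
$$
\int_{\{r\le\delta\}}\big(1+|Rm(\omega_\epsilon)|\big)\,\omega_\epsilon^n
\le C\delta^{2k-2}
$$
for small $\delta\ge\epsilon$. Both $|\kappa|$ and $|\kappa^+|$ are bounded by a
multiple of $|Rm|$. Since $k\ge2$, the proposition follows by letting first
$\epsilon\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-neg}]
Take a compact quotient of the unit ball of $\mathbb C^n$, with $H\equiv-2$, and
blow up a point. By Proposition \ref{prop-blow}, the resulting projective
manifold has a K\"ahler metric with $\int\kappa^+dm<0$. Its canonical bundle
has degree $-(n-1)$ on a line in the exceptional divisor.
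\end{proof}

Finally, apply Proposition \ref{prop-blow} to $(\PP^n,\omega_{FS})$ with
$n\ge2$, and rescale. Every blow-up of $\PP^n$ along a submanifold then carries
K\"ahler metrics with $\bk=2$ and volume arbitrarily close to $(2\pi)^n$. So
although the equality case of Theorem \ref{thm-vol} is rigid, there is no
volume gap of the kind known under a pointwise Ricci bound \cite{LMZ}.

\end{document}
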